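\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\lcr}{\lambda_{\mathrm{cr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diffraction managed solitons from a single cut]{Discrete diffraction managed solitons: The threshold theorem from a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Choi, Hundertmark and Lee on the power threshold for ground states of the diffraction management equation, under exactly their assumptions. Cutting a function in two at a lattice site changes its energy by an amount which is summable over the position of the cut. Combined with a scaling inequality, this gives an explicit bound on the tails of every almost minimizer, and compactness follows. The proof needs no localization formula, no bilinear estimates, no separate treatment of vanishing and no Brezis--Lieb lemma.

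We also obtain their two decay theorems from one weighted estimate, with a better exponent for zero average diffraction.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper is about solutions $\varphi\in l^2(\Z)$ of the diffraction management equation
\begin{equation}\label{eq:GT}
 \omega\varphi=-\dav\Delta\varphi-\int_\R T_r^{-1}\big[P(T_r\varphi)\big]\,\mu(dr).
\end{equation}
We write $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$ and $T_r=e^{ir\Delta}$. The average diffraction is $\dav\ge0$, and $\mu$ is a nonzero finite measure on $\R$ with compact support. The nonlinearity comes from a potential $V:[0,\infty)\to\R$ through $P(z)=V'(|z|)z/|z|$ and $P(0)=0$. The equation describes stationary beams in waveguide arrays with rapidly varying periodic diffraction \cite{AM,ESMA}. For $\mu=\delta_0$ it is the stationary discrete nonlinear Schr\"odinger equation.

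Let $\|\cdot\|_p$ be the norm of $l^p(\Z)$, $\la f,g\ra=\sum_x\overline{f(x)}g(x)$ and $D_+f(x)=f(x+1)-f(x)$. The energy belonging to \eqref{eq:GT} is
\[
 H(f)=\frac{\dav}{2}\|D_+f\|_2^2-N(f),\qquad
 N(f)=\int_\R\sum_{x\in\Z}V(|T_rf(x)|)\,\mu(dr),
\]
and ground states of power $\lambda$ are the minimizers of
\begin{equation}\label{eq:min}
 E_\lambda=\inf\{H(f):\ f\in l^2(\Z),\ \|f\|_2^2=\lambda\}.
\end{equation}
The hypotheses on $V$ are those of Choi, Hundertmark and Lee \cite{CHL}. Throughout, $V$ is continuous, $V(0)=0$, and $V'(a)$ exists for $a>0$.
\begin{itemize}
\item[\textbf{A1})] $|V'(a)|\lesssim a^{\gamma_1-1}+a^{\gamma_2-1}$ on $(0,\infty)$, where $2<\gamma_1\le\gamma_2<\infty$.
\item[\textbf{A2})] $aV'(a)\ge\gamma_0V(a)$ on $(0,\infty)$, where $\gamma_0>2$.
\item[\textbf{A3})] $V(a_0)>0$ for some $a_0>0$.
\end{itemize}
One part of the theorem also uses
\begin{itemize}
\item[\textbf{A4})] On some interval $(0,\varepsilon]$ one has $V>0$ in case $\dav=0$, and $V(a)\gtrsim a^\kappa$ with $2\le\kappa<6$ in case $\dav>0$.
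\end{itemize}
Note that $V$ may change sign. The main result of \cite{CHL}, Theorem 1.2 there, is

\begin{theorem}[Threshold for ground states]\label{thm:main}
Let $\dav\ge0$ and let $V$ satisfy A1--A3. Then there is $\lcr\in[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $E_\lambda=0$ if $0\le\lambda\le\lcr$, and $-\infty<E_\lambda<0$ if $\lambda>\lcr$.
\item[(ii)] Let $\dav>0$. Then \eqref{eq:min} has no minimizer for $0<\lambda<\lcr$, and $\gamma_1\ge6$ implies $\lcr>0$.
\item[(iii)] For $\lambda>\lcr$, every minimizing sequence of \eqref{eq:min} becomes relatively compact in $l^2(\Z)$ after suitable translations. Minimizers exist, and each of them solves \eqref{eq:GT} with some $\omega<2E_\lambda/\lambda<0$.
\item[(iv)] If A4 holds as well, then $\lcr=0$.
\end{itemize}
\end{theorem}

\begin{remark}
Both claims in (ii) need $\dav>0$, as in \cite[Theorem 4.1]{CHL}. For $\dav=0$ and $V(a)=a^6$, part (iv) gives $\lcr=0$. For $\dav=0$ and $V(a)=(a-1)_+^4$, the energy vanishes on the unit ball, so $\lcr\ge1$ and every function of power at most $1$ is a minimizer.
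\end{remark}

The threshold goes back to Weinstein \cite{W}, who treated $\mu=\delta_0$ and pure powers. For special nonlinearities, solutions of \eqref{eq:GT} were constructed by concentration compactness \cite{M,P}, by Ekeland's principle \cite{S}, and by a direct tightness argument \cite{HL1,HL2}. The only proof of Theorem \ref{thm:main} in full generality that we know is the one in \cite{CHL}. It extends the tightness argument, using a smooth partition into three pieces, a discrete IMS formula and bilinear estimates for functions with distant supports.

Later work on neighboring problems follows another route; see Choi and Lee \cite{CL} for pure powers on $\R^2$, and Guan \cite{G} for local nonlinearities on lattices. There one excludes vanishing, splits off a weak limit by a Brezis--Lieb lemma \cite{BL}, and then uses continuity and strict subadditivity of $\lambda\mapsto E_\lambda$.

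Our proof keeps the idea of \cite{CHL,HL1} that splitting and scaling together force tightness. The new point is that the pieces need not be separated. We cut $f$ sharply between two adjacent sites. A given cut may be expensive, but the costs of \emph{all} cuts have a bounded sum. So one of any $R$ cuts costs $O(1/R)$, and scaling shows that an almost minimizer has little power on one side of it. For $E_\lambda<0$, and $f$ of power $\lambda$ centered at its median, this yields
\[
 \sum_{|x|\ge R}|f(x)|^2\lesssim H(f)-E_\lambda+\frac1R ,
\]
which excludes vanishing and dichotomy at once.

The rest of the proof also shortens. The threshold is read off from the scaling inequality, without the auxiliary variational problem of \cite[Section 4]{CHL}. Its finiteness, proved in \cite[Lemma B.6]{CHL} by following the evolution of a long plateau, holds because $H(tf)\to-\infty$ as $t\to\infty$ for \emph{every} $f\ne0$.

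All we need about the kernel of $T_r$ is that one positive operator dominates it. The same fact gives

\begin{theorem}[Decay of solutions]\label{thm:decay}
Let $V$ satisfy A1 and let $\varphi\in l^2(\Z)$ solve \eqref{eq:GT}.
\begin{itemize}
\item[(i)] If $\dav>0$ and $\omega<0$, then $e^{\nu|x|}\varphi\in l^2(\Z)$ for all $\nu<\cosh^{-1}\big(1+\frac{|\omega|}{2\dav}\big)$.
\item[(ii)] If $\dav=0$ and $\omega\neq0$, then $(|x|+1)^{\nu(|x|+1)}\varphi\in l^2(\Z)$ for all $\nu<1$.
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem 1.4]{CHL}. Part (ii) improves \cite[Theorem 1.7]{CHL}, which states the range $\nu<\frac{2\gamma_1-3}{2\gamma_1-2}$.

The plan is as follows. Section \ref{sec:estimates} contains the estimates for cutting and scaling. Section \ref{sec:existence} produces minimizers when $E_\lambda<0$, and Section \ref{sec:threshold} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:decay}, on which nothing else depends, proves Theorem \ref{thm:decay}. The references below give credit only; no proof relies on them.

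\section{Nonlinear estimates}\label{sec:estimates}

From now on A1 is assumed. Implicit constants may depend on $V$, $\mu$, $\dav$ and on an upper bound for the $l^2$ norms of the functions involved. By A1 and the mean value theorem,
\begin{equation}\label{eq:V}
 |V'(a)|\lesssim a^{\gamma_1-1}\lesssim a,\qquad |V(a)|\lesssim a^{\gamma_1}\lesssim a^2
 \qquad\text{for bounded }a>0 .
\end{equation}
These bounds apply to $a=|T_rf(x)|$, because $\|T_rf\|_\infty\le\|T_rf\|_2=\|f\|_2$. Hence $|H(f)|\lesssim\|f\|_2^2$ on bounded sets, and $E_\lambda>-\infty$.

\subsection{A majorant for the free evolution}

Fix $B\ge1$ such that $\mu$ is supported in $[-B,B]$, and put
\[
 Sf(x)=f(x+1)+f(x-1),\qquad U=e^{BS}=\sum_{n\ge0}\frac{B^n}{n!}S^n .
\]
The matrices of $S$ and $U$ are symmetric with nonnegative entries, and $S$ has norm at most $2$ on every $l^p(\Z)$. We expand $T_r=e^{-2ir}e^{irS}$ in its power series, as in \cite{HL2}, and take absolute values. This gives the pointwise bound
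\begin{equation}\label{eq:U}
 |T_rf|\le U|f|\qquad\text{for }|r|\le B .
\end{equation}
Applying it to both $T_r$ and $T_r^{-1}=T_{-r}$, we get
\begin{equation}\label{eq:lp}
 e^{-2B}\|f\|_p\le\|T_rf\|_p\le e^{2B}\|f\|_p\qquad\text{for }|r|\le B,\ 2\le p\le\infty .
\end{equation}

\subsection{Cutting and scaling the energy}

\begin{lemma}[Splitting]\label{lem:split}
For $g,h$ in a bounded subset of $l^2(\Z)$,
\[
 |H(g+h)-H(g)-H(h)|\lesssim\la|g|,U^2|h|\ra .
\]
In particular, $H$ is continuous on $l^2(\Z)$.
\end{lemma}

\begin{proof}
For bounded $z,w\in\C$ we have, as in \cite[Lemma 2.7]{CHL},
\[
 \big|V(|z+w|)-V(|z|)-V(|w|)\big|\lesssim|z||w| .
\]
Indeed, by symmetry we may assume $|w|\le|z|$. Then \eqref{eq:V} gives both $|V(|z+w|)-V(|z|)|\lesssim|z||w|$ and $|V(|w|)|\lesssim|w|^2\le|z||w|$.

Take $z=T_rg(x)$ and $w=T_rh(x)$, sum over $x$ and integrate over $r$. By \eqref{eq:U}, the contribution of $N$ is at most a constant times $\la U|g|,U|h|\ra=\la|g|,U^2|h|\ra$. The kinetic energy contributes $\dav\re\la g,(2-S)h\ra$. This obeys the same bound, since $2+S\le2U^2$ entry by entry. Continuity follows from $|H(g+h)-H(g)|\lesssim\|h\|_2^2+\|g\|_2\|h\|_2$.
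\end{proof}

For $k\in\Z$, let $f_{\le k}$ and $f_{>k}$ be $f$ multiplied by the indicator functions of $\{x\le k\}$ and $\{x>k\}$. The \emph{cost} of the cut at $k$ is
\[
 e_k(f)=|H(f)-H(f_{\le k})-H(f_{>k})| .
\]

\begin{lemma}[Summability of the costs]\label{lem:cut}
For $\lambda>0$ there is $C_\lambda<\infty$ such that $\sum_{k\in\Z}e_k(f)\le C_\lambda$ whenever $\|f\|_2^2=\lambda$.
\end{lemma}

\begin{proof}
The $(x,y)$ entry of $S^n$ vanishes unless $|x-y|\le n$, and in that case at most $n$ integers $k$ satisfy $x\le k<y$. Therefore
\[
 \sum_{k\in\Z}\la|f_{\le k}|,S^n|f_{>k}|\ra\le n\la|f|,S^n|f|\ra\le n2^n\lambda .
\]
Since $U^2=e^{2BS}$, Lemma \ref{lem:split} gives $\sum_ke_k(f)\lesssim\lambda\sum_nn(4B)^n/n!<\infty$.
\end{proof}

The last estimate is the scaling inequality of \cite[Appendix B]{CHL}, with its remainder term kept.

\begin{lemma}[Scaling]\label{lem:scale}
Assume A2. For $f\in l^2(\Z)$ and $t\ge1$,
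\begin{equation}\label{eq:scale}
 H(tf)\le t^{\gamma_0}H(f)-\frac{\dav}{2}(t^{\gamma_0}-t^2)\|D_+f\|_2^2\le t^{\gamma_0}H(f).
\end{equation}
Consequently, for $\lambda>0$,
\begin{equation}\label{eq:piece}
 H(g)\ge\big(\|g\|_2^2/\lambda\big)^{\gamma_0/2}E_\lambda\qquad\text{if }\|g\|_2^2\le\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By A2, $a^{-\gamma_0}V(a)$ is nondecreasing. So $N(tf)\ge t^{\gamma_0}N(f)$, which is \eqref{eq:scale}. For $g\ne0$, take $t=\sqrt\lambda/\|g\|_2$ to get $E_\lambda\le H(tg)\le t^{\gamma_0}H(g)$. The case $g=0$ is trivial.
\end{proof}

\section{Existence of minimizers}\label{sec:existence}

The aim of this section is

\begin{theorem}\label{thm:existence}
Assume A1, A2 and $E_\lambda<0$. Then minimizing sequences of \eqref{eq:min} are relatively compact up to translations, and minimizers exist. Every minimizer solves \eqref{eq:GT} with some $\omega\le\gamma_0E_\lambda/\lambda$.
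\end{theorem}

Call a function $f$ of power $\lambda$ \emph{centered} if $\sum_{x<0}|f(x)|^2$ and $\sum_{x>0}|f(x)|^2$ are both at most $\lambda/2$. To center $f$, move to the origin the least $k$ with $\|f_{\le k}\|_2^2\ge\lambda/2$. This does not change $H(f)$.

\begin{proposition}[Tail bound]\label{prop:tail}
Assume A1, A2 and $E_\lambda<0$, and let $c=1-2^{1-\gamma_0/2}>0$. For every centered $f$ of power $\lambda$ and every integer $R\ge1$,
\begin{equation}\label{eq:tail}
 \sum_{|x|\ge R}|f(x)|^2\le\frac{2\lambda}{c|E_\lambda|}\Big(H(f)-E_\lambda+\frac{C_\lambda}{R}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cut}, some $k\in\{0,\dots,R-1\}$ has $e_k(f)\le C_\lambda/R$. Let $s=\|f_{>k}\|_2^2/\lambda$. As $f$ is centered, $s\le1/2$, and so
\[
 s^{\gamma_0/2}+(1-s)^{\gamma_0/2}\le2^{1-\gamma_0/2}s+1-s=1-cs .
\]
Now apply \eqref{eq:piece} to both pieces and recall that $E_\lambda<0$:
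\[
 H(f)+\frac{C_\lambda}{R}\ge H(f_{\le k})+H(f_{>k})\ge(1-cs)E_\lambda=E_\lambda+cs|E_\lambda| .
\]
Since $\sum_{x\ge R}|f(x)|^2\le\lambda s$, the right tail is at most half the right side of \eqref{eq:tail}. For the left tail, use $k\in\{-R,\dots,-1\}$ and $s=\|f_{\le k}\|_2^2/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $(f_n)$ be a minimizing sequence, and center each $f_n$. By the diagonal argument, any subsequence has a further subsequence which converges at every site. Along it, \eqref{eq:tail} gives $\limsup_{m,n\to\infty}\|f_m-f_n\|_2^2\lesssim1/R$ for all $R$, so it converges in $l^2(\Z)$. The limit has power $\lambda$, and it is a minimizer because $H$ is continuous.

Now let $\varphi$ be any minimizer, and let $F$ be the right side of \eqref{eq:GT}. By \eqref{eq:V}, $F\in l^2(\Z)$. If $\|h\|_2^2=\lambda$ and $\re\la\varphi,h\ra=0$, then $\varphi_t=\varphi\cos t+h\sin t$ has power $\lambda$ for all $t$. The map $z\mapsto V(|z|)$ is real differentiable on $\C$ with gradient $P$, and \eqref{eq:V} shows
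\[
 \big|\partial_tV(|T_r\varphi_t(x)|)\big|\lesssim|T_r\varphi(x)|^2+|T_rh(x)|^2 .
\]
So we may differentiate under the sum and the integral, and we find
\[
 0=\frac{d}{dt}H(\varphi_t)\Big|_{t=0}=\re\la F,h\ra .
\]
In the real Hilbert space $(l^2(\Z),\re\la\cdot,\cdot\ra)$, the vector $F$ is thus orthogonal to $\varphi^\perp$. Hence $F=\omega\varphi$ with $\omega\in\R$, which is \eqref{eq:GT}. Pairing this with $\varphi$ and using A2 and $\gamma_0>2$, we obtain
\[
 \omega\lambda\le\dav\|D_+\varphi\|_2^2-\gamma_0N(\varphi)\le\gamma_0H(\varphi)=\gamma_0E_\lambda . \qedhere
\]
\end{proof}

\section{The threshold}\label{sec:threshold}

It remains to decide when the energy can be negative.

\begin{definition}[Threshold]
$\lcr=\inf\{\|f\|_2^2:\ f\in l^2(\Z),\ H(f)<0\}$.
\end{definition}

Part (a) of the next lemma uses tent functions, as \cite{G} does for the local equation. Part (b) is the usual consequence of the Ambrosetti--Rabinowitz condition A2, see \cite{AR}.

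\begin{lemma}[Sign of the energy]\label{lem:sign}
Assume A1.
\begin{itemize}
\item[(a)] For $\lambda>0$ we have $E_\lambda\le0$, with strict inequality under A4.
\item[(b)] Under A2 and A3, $\lim_{t\to\infty}H(tf)=-\infty$ for every nonzero $f\in l^2(\Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f_n(x)=c_n\max(n-|x|,0)$, with $c_n>0$ chosen so that $\|f_n\|_2^2=\lambda$. Then $c_n\asymp n^{-3/2}$, and therefore
\[
 \|D_+f_n\|_2^2\asymp n^{-2},\qquad\|f_n\|_p\asymp n^{1/p-1/2}\quad(2\le p\le\infty).
\]
By \eqref{eq:V} and \eqref{eq:lp}, $|N(f_n)|\lesssim\|f_n\|_{\gamma_1}^{\gamma_1}\to0$. Hence $H(f_n)\to0$ and $E_\lambda\le0$.

Assume A4. For large $n$, \eqref{eq:lp} gives $\|T_rf_n\|_\infty\le\varepsilon$ for all $|r|\le B$. If $\dav=0$, then $H(f_n)=-N(f_n)<0$, because $T_rf_n\ne0$ and $\mu\neq0$. If $\dav>0$, the lower bound in \eqref{eq:lp} gives $N(f_n)\gtrsim\|f_n\|_\kappa^\kappa\asymp n^{1-\kappa/2}$. Since $\kappa<6$, this exceeds the kinetic energy for large $n$.

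(b) Let $b=a_0^{-\gamma_0}V(a_0)>0$. For $a\ge a_0$, A2 gives $V(a)\ge ba^{\gamma_0}$. Using \eqref{eq:V} on $[0,a_0]$, we find a constant $C$ with
\[
 V(a)\ge ba^{\gamma_0}-Ca^2\qquad\text{for all }a\ge0 .
\]
Hence
\[
 H(tf)\le t^2\Big(\frac{\dav}{2}\|D_+f\|_2^2+C\mu(\R)\|f\|_2^2\Big)-bt^{\gamma_0}\int_\R\|T_rf\|_{\gamma_0}^{\gamma_0}\,\mu(dr).
\]
The integral is positive and $\gamma_0>2$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:sign}(b) shows $\lcr<\infty$.

(i) We saw in Section \ref{sec:estimates} that $E_\lambda>-\infty$. If $\lambda>\lcr$, some $g$ has $\|g\|_2^2<\lambda$ and $H(g)<0$, so $E_\lambda<0$ by \eqref{eq:piece}. On the other hand, if $H(f)<0$, then $f\neq0$ and, by continuity, $H(tf)<0$ for some $0<t<1$. This forces $\|f\|_2^2>\lcr$. So $E_\lambda\ge0$ for $\lambda\le\lcr$. Equality holds by Lemma \ref{lem:sign}(a) if $\lambda>0$, and trivially if $\lambda=0$.

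(ii) We rescale, as in \cite{CL}. Suppose that $f$ is a minimizer of power $0<\lambda<\lcr$. Then $H(f)=0$, and $D_+f\ne0$ because $0\neq f\in l^2(\Z)$. With $t=\sqrt{\lcr/\lambda}>1$ and $\dav>0$, \eqref{eq:scale} gives $H(tf)<0$. This contradicts $E_{\lcr}=0$.

Now let $\gamma_1\ge6$. For $u\in l^2(\Z)$, telescoping and the Cauchy--Schwarz inequality give
\[
 \|u\|_\infty^2\le\sum_x\big||u(x+1)|^2-|u(x)|^2\big|\le2\|u\|_2\|D_+u\|_2 .
\]
Hence $\|u\|_6^6\le\|u\|_\infty^4\|u\|_2^2\le4\|u\|_2^4\|D_+u\|_2^2$. Take $u=T_rf$ with $\|f\|_2\le1$. Since $T_r$ is unitary and commutes with $D_+$, and $|V(a)|\lesssim a^6$ on $[0,1]$, we get
\[
 H(f)\ge\Big(\frac{\dav}{2}-C\|f\|_2^4\Big)\|D_+f\|_2^2
\]
with $C$ independent of $f$. So $H\ge0$ near the origin, that is, $\lcr>0$.

(iii) This is Theorem \ref{thm:existence} together with (i), since $\gamma_0E_\lambda<2E_\lambda<0$.

(iv) This is the strict inequality in Lemma \ref{lem:sign}(a).
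\end{proof}

\section{Exponential and super-exponential decay}\label{sec:decay}

We treat \eqref{eq:GT} as a convolution equation, in the spirit of Bona and Li \cite{BoLi}, and use truncated exponential weights as in Agmon's method \cite{A}. The majorant \eqref{eq:U} removes the dependence on $r$.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
In case (i), define $\bar\nu>0$ by $2\dav(\cosh\bar\nu-1)=|\omega|$ and put $G(x)=e^{-\bar\nu|x|}/(2\dav\sinh\bar\nu)$. In case (ii), put $\bar\nu=\infty$ and $G=-\delta_0/\omega$. In both cases $(-\dav\Delta-\omega)G=\delta_0$, so
\[
 \varphi=G*\int_\R T_r^{-1}\big[P(T_r\varphi)\big]\,\mu(dr).
\]
Let $\psi=U|\varphi|$. Then $|\varphi|\le\psi\in l^2(\Z)$, and \eqref{eq:V} and \eqref{eq:U} give
\[
 \psi\le C\,U\big(|G|*U(\psi^{\gamma_1-1})\big).
\]

Fix $0<\nu<\bar\nu$ and $L\in\N$. Put $w(x)=e^{\nu\min(|x|,L)}$ and $\|f\|_w=\|wf\|_\infty$. Since $w(x)\le e^{\nu|y|}w(x-y)$, convolution with a kernel $K$ has norm at most $\sum_y|K(y)|e^{\nu|y|}$ with respect to $\|\cdot\|_w$. In particular, $S$ has norm at most $2e^\nu$ and $U$ has norm at most $\exp(2Be^\nu)$. Thus
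\[
 \|\psi\|_w\le A_\nu\|\psi^{\gamma_1-1}\|_w,\qquad
 A_\nu=C\exp(4Be^\nu)\sum_y|G(y)|e^{\nu|y|}<\infty .
\]
As $\psi$ vanishes at infinity and $\gamma_1>2$, there is $R_\nu\ge0$ with
\begin{equation}\label{eq:R}
 A_\nu\psi(x)^{\gamma_1-2}\le\tfrac12\qquad\text{for }|x|>R_\nu .
\end{equation}
Considering $|x|\le R_\nu$ and $|x|>R_\nu$ separately, we get
\[
 \|\psi\|_w\le\max\big(A_\nu e^{\nu R_\nu}\|\psi\|_\infty^{\gamma_1-1},\ \tfrac12\|\psi\|_w\big).
\]
Because $\|\psi\|_w$ is finite, it is bounded by the first entry, which does not depend on $L$. Letting $L\to\infty$ gives
\begin{equation}\label{eq:decay}
 \psi(x)\le A_\nu\|\psi\|_\infty^{\gamma_1-1}e^{\nu(R_\nu-|x|)}\qquad\text{for all }x\in\Z .
\end{equation}
Since $\nu<\bar\nu$ was arbitrary, this proves (i).

In case (ii), $A_\nu=C|\omega|^{-1}\exp(4Be^\nu)$, and \eqref{eq:decay} with $\nu=1$ shows $\psi(x)\le C'e^{-|x|}$. So there is a constant $b$ such that, for all $\nu\ge1$, condition \eqref{eq:R} holds with $R_\nu=be^\nu$. Then \eqref{eq:decay} gives a constant $b'$ with
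\[
 \psi(x)\le\exp\big(\nu(b'e^\nu-|x|)\big)\qquad\text{for all }\nu\ge1,\ x\in\Z .
\]
For $|x|\ge2$ choose $e^\nu=|x|/\ln|x|\ge e$. This yields
\[
 |\varphi(x)|\le\exp\big(-(1-o(1))|x|\ln|x|\big)\qquad\text{as }|x|\to\infty,
\]
which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~J.~Ablowitz and Z.~H.~Musslimani, \emph{Discrete diffraction managed spatial solitons}, Phys. Rev. Lett. \textbf{87} (2001), 254102.

\bibitem{A} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{AR} A.~Ambrosetti and P.~H.~Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.

\bibitem{BoLi} J.~L.~Bona and Y.~A.~Li, \emph{Decay and analyticity of solitary waves}, J. Math. Pures Appl. \textbf{76} (1997), 377--430.

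\bibitem{BL} H.~Brezis and E.~H.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CHL} M.-R.~Choi, D.~Hundertmark and Y.-R.~Lee, \emph{Discrete diffraction managed solitons: Threshold phenomena and rapid decay for general nonlinearities}, arXiv:1602.05755.

\bibitem{CL} M.-R.~Choi and Y.-R.~Lee, \emph{Ground states of the two-dimensional dispersion managed nonlinear Schr\"odinger equation}, arXiv:2409.14686.

\bibitem{ESMA} H.~S.~Eisenberg, Y.~Silberberg, R.~Morandotti and J.~S.~Aitchison, \emph{Diffraction management}, Phys. Rev. Lett. \textbf{85} (2000), 1863--1866.

\bibitem{G} W.~Guan, \emph{Existence of normalized solutions to nonlinear Schr\"odinger equations with potential on lattice graphs}, arXiv:2507.04204.

\bibitem{HL1} D.~Hundertmark and Y.-R.~Lee, \emph{On non-local variational problems with lack of compactness related to non-linear optics}, J. Nonlinear Sci. \textbf{22} (2012), 1--38; arXiv:1008.4631.

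\bibitem{HL2} D.~Hundertmark and Y.-R.~Lee, \emph{Super-exponential decay of diffraction managed solitons}, Comm. Math. Phys. \textbf{309} (2012), 1--21; arXiv:0804.3783.

\bibitem{M} J.~Moeser, \emph{Diffraction managed solitons: asymptotic validity and excitation thresholds}, Nonlinearity \textbf{18} (2005), 2275--2297.

\bibitem{P} P.~Panayotaros, \emph{Breather solutions in the diffraction managed NLS equation}, Physica D \textbf{206} (2005), 213--231.

\bibitem{S} M.~Stanislavova, \emph{Diffraction managed solitons with zero mean diffraction}, J. Dynam. Differential Equations \textbf{19} (2007), 295--307.

\bibitem{W} M.~I.~Weinstein, \emph{Excitation thresholds for nonlinear localized modes on lattices}, Nonlinearity \textbf{12} (1999), 673--691.

\end{thebibliography}

\end{document}
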